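\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\triangleright}
\newcommand{\tl}{\triangleleft}

\begin{document}

\title[An addition formula and the Bohnenblust--Spitzer identity]
      {An addition formula for Atkinson's recursion proves the
       noncommutative Bohnenblust--Spitzer identity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The noncommutative Bohnenblust--Spitzer identity of Ebrahimi-Fard,
Manchon and Patras expresses symmetrized iterates of a Rota--Baxter
operator as sums of products of pre-Lie words. We give a short proof,
valid in any weight. One use of the Rota--Baxter relation shows how the
solution of Atkinson's recursion changes when a term is added to its
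coefficient. Adding the variables one at a time then gives an identity
for arbitrary words, from which all three forms of the theorem and the
closed solution of Bogoliubov's recursion are read off. The proof needs
no free algebras, no Hopf algebras and no cancellations between
permutations.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}
\label{sect:intro}

Spitzer's formula for the maximum of a random walk \cite{Spitzer} was
traced by Baxter \cite{Baxter} to a single operator identity. In the
hands of Cartier, Rota and Smith \cite{Cartier,RS} it became, together
with its multilinear companion, the Bohnenblust--Spitzer identity, a
theorem about all commutative Rota--Baxter algebras.

The noncommutative version is due to Ebrahimi-Fard, Manchon and Patras
\cite{EMP}, following an announcement in \cite{EGP}. They were motivated
by the Connes--Kreimer theory of renormalization \cite{CK}, where
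Bogoliubov's recursion for the counterterms is an instance of Atkinson's
equation
$$
    F=1+R(Fx)
$$
in a noncommutative algebra with a Rota--Baxter operator $R$. Their
theorem has three forms. The first expands the homogeneous components of
$F$ in products of pre-Lie words \cite[Thm.~6.1]{EMP}. The second is its
polarization, a sum over ordered set partitions \cite[Thm.~6.2]{EMP}. The
third is a sum over permutations, free of denominators, in which each
permutation is cut at its left-to-right maxima \cite[Thm.~7.1]{EMP}.

The aim of this note is to obtain all three from one short computation
(Lemma~\ref{lem:add}). When $x$ is replaced by $x+y$, the solution $F$ is
multiplied on the right by $1+R(u)$, where $u$ obeys a pre-Lie recursion.
Introducing $n$ variables one after the other therefore writes $F$ as an
ordered product of $n$ factors. The terms of this product are indexed by
words cut at their left-to-right maxima (Thm.~\ref{thm:words}). Words
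with distinct letters give the third form (Thm.~\ref{thm:perm}), and the
rearrangements of $1\cdots12$ give the other two (Thm.~\ref{thm:comp}).

Let us compare this with the earlier proofs. In \cite{EMP} the first two
forms come from computing and inverting the Dynkin operator of a Hopf
algebra built inside the free Rota--Baxter algebra. The third has a
separate inductive proof, which ends with a cancellation among several
families of sums over the symmetric group. These results were carried
over to dendriform algebras in \cite{EMP2}. Novelli and Thibon \cite{NT}
embed free dendriform algebras in colored free quasi-symmetric functions.
This makes the Dynkin computation immediate, and they obtain the third
form as the case $q=1$ of a finer expansion indexed by pairs of
compositions. The proof of Ebrahimi-Fard and Patras \cite{EP} goes through
the Grossman--Larson algebra and uses the Dynkin computation of
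\cite{EMP}. For time-ordered integrals, that is, in an example of weight
zero, the identity goes back to Lam \cite{Lam}. He gave two proofs, one by
reordering operators and one by differentiating and inserting a letter
into a permutation.

The closest earlier work is that of Menous and Patras
\cite[Thm.~10]{MP}. By an induction on the degree they compute the
logarithmic derivative of $F$ along a derivation, which amounts to the
part of Lemma~\ref{lem:add} that is linear in $y$. They do not treat the
sum over permutations. The principle behind the lemma is also known. For
the integral it is a form of variation of constants, and group laws for
products of time-ordered or half-shuffle exponentials appear in
\cite{AG}, \cite[Sect.~6]{EP} and \cite{EP2}. The use of auxiliary
commuting variables is the polarization of \cite{RS,EMP}. Our contribution
is to write the addition formula in a form that can be verified in one
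line, and to observe that its iteration is the whole Bohnenblust--Spitzer
identity. No result from these papers is used in the proofs below.

The note is arranged as follows. Section~\ref{sect:RB} fixes the notation
and proves the addition formula. Section~\ref{sect:words} deduces the
identity for words and permutations, and Section~\ref{sect:comp} the two
forms with rational coefficients. The last section applies them to
Bogoliubov's recursion.


\section{Rota--Baxter algebras and the addition formula}
\label{sect:RB}

Let $\K$ be a commutative ring and let $\theta\in\K$. A
\textit{Rota--Baxter algebra} of weight $\theta$ is an associative
$\K$-algebra $A$, possibly without unit, with a linear map $R:A\to A$ such
that
\begin{equation}
\label{eq:RB}
    R(a)R(b)=R(a*b),
    \qquad\text{where}\quad a*b:=R(a)b+aR(b)+\theta ab .
\end{equation}
Put $Q:=R+\theta\,\id$. The double product $*$ and the two pre-Lie
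products of \cite{EMP} are then
$$
    a*b=R(a)b+aQ(b),\qquad
    a\tr b:=R(a)b-bQ(a),\qquad
    a\tl b:=aR(b)-Q(b)a .
$$
Adding $\theta\,a*b$ to both sides of \eqref{eq:RB} gives
$Q(a)Q(b)=Q(a*b)$. Hence $*$ is associative, both bracketings of $a*b*c$
being equal to $R(a)R(b)c+R(a)bQ(c)+aQ(b)Q(c)$. To shorten formulas we
adjoin a unit $1$ for the original product; $R$ and $Q$ are never applied
to it.

Let $\mathfrak m$ be the algebra of formal series without constant term
in commuting variables $t_1,\dots,t_n$, with coefficients in $A$. It is a
Rota--Baxter algebra when $R$ acts on the coefficients. For
$x\in\mathfrak m$, the equation
\begin{equation}
\label{eq:w}
    w=\bigl(1+R(w)\bigr)x
\end{equation}
determines each homogeneous component of $w$ from the lower ones. It
therefore has exactly one solution in $\mathfrak m$, namely
$$
    w(x)=\sum_{m\ge1}w^{(m)}(x),\qquad
    w^{(1)}(x):=x,\quad w^{(m+1)}(x):=R\bigl(w^{(m)}(x)\bigr)x .
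$$
The series $F=1+R(w(x))$ solves Atkinson's recursion $F=1+R(Fx)$
\cite{Atkinson}.

\begin{lem}[Addition formula]
\label{lem:add}
Suppose that $x,y,u\in\mathfrak m$ satisfy
\begin{equation}
\label{eq:u}
    u=y+u\tr x+R(u)y .
\end{equation}
Then $w(x+y)=w(x)+u+w(x)*u$.
\end{lem}

\begin{proof}
Put $f:=w(x)$ and $F:=1+R(f)$, so that $f=Fx$, and put $g:=f+u+f*u$.
Relation \eqref{eq:RB} gives $1+R(g)=F\,(1+R(u))$, while \eqref{eq:u}
says that $x+u+xQ(u)=(1+R(u))(x+y)$. Therefore
$$
    g=f+Fu+fQ(u)
     =F\bigl(x+u+xQ(u)\bigr)
     =F\bigl(1+R(u)\bigr)(x+y)
     =\bigl(1+R(g)\bigr)(x+y).
$$
This is equation \eqref{eq:w} for $x+y$, so $g=w(x+y)$.
\end{proof}


\section{The Bohnenblust--Spitzer identity for words}
\label{sect:words}

Fix $x_1,\dots,x_n\in A$. For a nonempty word $v=v_1\cdots v_m$ in the
letters $1,\dots,n$, put
$$
    W_v:=R\bigl(\cdots R(R(x_{v_1})x_{v_2})\cdots\bigr)x_{v_m},
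$$
that is, $W_j=x_j$ and $W_{vj}=R(W_v)x_j$.

Call a nonempty word a \textit{packet} if none of its letters exceeds the
first one, its \textit{head}. Every word is in exactly one way a
concatenation $v=p_1\cdots p_k$ of packets with strictly increasing heads:
the heads have to be the letters that are larger than all letters before
them. For the packets $p$ with head $i$, define $L_p$ by
\begin{equation}
\label{eq:L}
    L_i:=x_i,\qquad
    L_{pj}:=L_p\tr x_j\quad(j<i),\qquad
    L_{pi}:=R(L_p)x_i ,
\end{equation}
and set
$$
    T_v:=L_{p_1}*\cdots*L_{p_k}.
$$
For example, with bars between the packets,
$$
    T_{21|534|6}=(x_2\tr x_1)*\bigl((x_5\tr x_3)\tr x_4\bigr)*x_6,
    \qquad
    T_{1|3132}=x_1*\Bigl(\bigl(R(x_3\tr x_1)x_3\bigr)\tr x_2\Bigr).
$$
If $v$ is a permutation $\sigma\in S_n$, the last rule in \eqref{eq:L} is
never used, and $T_\sigma$ is the element $T_\sigma(x_1,\dots,x_n)$ of
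\cite[Sect.~7]{EMP}.

\begin{thm}
\label{thm:words}
Let $C$ be the set of all rearrangements of a given nonempty word. Then
$$
    \sum_{v\in C}W_v=\sum_{v\in C}T_v .
$$
\end{thm}

\begin{proof}
Write $t^v:=t_{v_1}\cdots t_{v_m}$, $y_i:=t_ix_i$ and
$s_i:=y_1+\cdots+y_i$, with $s_0=0$. Let $u_i:=\sum_p t^pL_p$, the sum
being over the packets with head $i$. The three rules \eqref{eq:L} say
that
$$
    u_i=y_i+u_i\tr s_{i-1}+R(u_i)y_i .
$$
By Lemma~\ref{lem:add}, $w(s_i)=w(s_{i-1})+u_i+w(s_{i-1})*u_i$. Since
$w(s_0)=0$, it follows that
$$
    w(s_n)=\sum_{k\ge1}\ \sum_{1\le i_1<\cdots<i_k\le n}
           u_{i_1}*\cdots*u_{i_k}.
$$
The left side is $\sum_v t^vW_v$. The right side is $\sum_v t^vT_v$, by
the unique factorization of words into packets. Two words have the same
monomial $t^v$ exactly when they are rearrangements of each other, so
comparing coefficients proves the theorem.
\end{proof}

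The identity for permutations has a mirror image. To state it, cut
$\sigma\in S_n$ after each letter that is smaller than all letters to its
right. Replace each piece $j_1\cdots j_m$ by
$x_{j_1}\tl\bigl(\cdots\tl(x_{j_{m-1}}\tl x_{j_m})\bigr)$, and let
$U_\sigma$ be the $*$-product of these elements, taken from left to right.

\begin{thm}[Noncommutative Bohnenblust--Spitzer identity]
\label{thm:perm}
In any Rota--Baxter algebra,
\begin{align}
    \sum_{\sigma\in S_n}
    R\bigl(\cdots R(R(x_{\sigma_1})x_{\sigma_2})\cdots\bigr)x_{\sigma_n}
    &=\sum_{\sigma\in S_n}T_\sigma ,
\label{eq:left}\\
    \sum_{\sigma\in S_n}
    x_{\sigma_1}R\bigl(\cdots R(x_{\sigma_{n-1}}R(x_{\sigma_n}))\cdots\bigr)
    &=\sum_{\sigma\in S_n}U_\sigma .
\label{eq:right}
\end{align}
Applying $R$ gives the two identities of \cite[Thm.~7.1]{EMP}.
\end{thm}

\begin{proof}
Identity \eqref{eq:left} is Theorem~\ref{thm:words} for the word
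$12\cdots n$.

The opposite algebra of $A$, with the same map $R$, is Rota--Baxter of
weight $\theta$. Its double product is $(a,b)\mapsto b*a$ and its product
$\tr$ is $(a,b)\mapsto b\tl a$. Write \eqref{eq:left} in this algebra for
the sequence $x_n,\dots,x_1$, and index the terms by
$\sigma'_i:=n+1-\sigma_{n+1-i}$. The left-to-right maxima of $\sigma'$
correspond to the right-to-left minima of $\sigma$. Thus the terms of
index $\sigma'$ on the two sides are the terms of index $\sigma$ in
\eqref{eq:right}.
\end{proof}

If $A$ is commutative, then $a\tr b=-\theta ab$. A set $B$ of letters can
be arranged into $(|B|-1)!$ packets, and each of them has
$L_p=(-\theta)^{|B|-1}\prod_{j\in B}x_j$. The image of \eqref{eq:left}
under $R$ is then the classical formula
$$
    \sum_{\sigma\in S_n}R(W_\sigma)
    =\sum_{\pi}(-\theta)^{n-|\pi|}\prod_{B\in\pi}(|B|-1)!\,
     R\Bigl(\prod_{j\in B}x_j\Bigr),
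$$
where $\pi$ runs over the set partitions of $\{1,\dots,n\}$.


\section{Pre-Lie words and ordered partitions}
\label{sect:comp}

For $a\in A$ define $w^{(n)}(a)$ as in Section~\ref{sect:RB}, and define
the left pre-Lie words by $\ell^{(1)}(a):=a$ and
$\ell^{(n+1)}(a):=\ell^{(n)}(a)\tr a$. In the notation of \cite{EMP},
$$
    (Ra)^{[n]}=R\bigl(w^{(n)}(a)\bigr),\qquad
    \mathfrak L^{(n)}_\theta(a)=R\bigl(\ell^{(n)}(a)\bigr).
$$

\begin{prop}
\label{prop:newton}
For every $n\ge1$,
\begin{equation}
\label{eq:newton}
    n\,w^{(n)}(a)=\ell^{(n)}(a)+\sum_{k=1}^{n-1}w^{(n-k)}(a)*\ell^{(k)}(a).
\end{equation}
\end{prop}

\begin{proof}
Apply Theorem~\ref{thm:words} with the two letters $1,2$ and
$x_1=x_2=a$ to the $n$ words $v=1^{n-k}\,2\,1^{k-1}$, $1\le k\le n$. Each
has $W_v=w^{(n)}(a)$. The packets of $v$ are $1^{n-k}$, which is absent
when $k=n$, and $2\,1^{k-1}$. By \eqref{eq:L} they contribute
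$w^{(n-k)}(a)$ and $\ell^{(k)}(a)$ respectively.
\end{proof}

Suppose now that $\K$ contains the rational numbers. For positive integers
$i_1,\dots,i_k$ and a nonempty subset $B$ of $\{1,\dots,n\}$, put
$$
    \omega(i_1,\dots,i_k):=\frac1{i_1(i_1+i_2)\cdots(i_1+\cdots+i_k)},
    \qquad
    \mathtt L_\theta(B):=\sum
    R\bigl((\cdots(x_{j_1}\tr x_{j_2})\cdots)\tr x_{j_m}\bigr),
$$
the last sum being over all orderings $j_1,\dots,j_m$ of $B$. The next
statement consists of Theorems 6.1 and 6.2 of \cite{EMP}.

\begin{thm}
\label{thm:comp}
For $n\ge1$ and $a,x_1,\dots,x_n\in A$,
\begin{align}
    (Ra)^{[n]}
    &=\sum_{i_1+\cdots+i_k=n}\omega(i_1,\dots,i_k)\,
      \mathfrak L_\theta^{(i_1)}(a)\cdots\mathfrak L_\theta^{(i_k)}(a),
\label{eq:comp}\\
    \sum_{\sigma\in S_n}R(W_\sigma)
    &=\sum_{(\pi_1,\dots,\pi_k)}\omega(|\pi_1|,\dots,|\pi_k|)\,
      \mathtt L_\theta(\pi_1)\cdots\mathtt L_\theta(\pi_k).
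\label{eq:part}
\end{align}
The sums on the right run over the compositions of $n$ and over the
ordered set partitions of $\{1,\dots,n\}$, respectively.
\end{thm}

\begin{proof}
Divide \eqref{eq:newton} by $n$. For a composition of $n$ we have
$\omega(i_1,\dots,i_k)=\omega(i_1,\dots,i_{k-1})/n$ if $k>1$, and
$\omega(n)=1/n$. Induction on $n$ therefore gives
\begin{equation}
\label{eq:wcomp}
    w^{(n)}(a)=\sum_{i_1+\cdots+i_k=n}\omega(i_1,\dots,i_k)\,
    \ell^{(i_1)}(a)*\cdots*\ell^{(i_k)}(a).
\end{equation}
Its image under $R$ is \eqref{eq:comp}, by \eqref{eq:RB}.

Next use \eqref{eq:comp} in $\mathfrak m$ with $a=t_1x_1+\cdots+t_nx_n$,
and take the coefficient of $t_1\cdots t_n$. On the left it is
$\sum_\sigma R(W_\sigma)$. On the right, the $r$-th factor supplies the
variables indexed by a set $\pi_r$ of size $i_r$, with coefficient
$\mathtt L_\theta(\pi_r)$, and these sets partition $\{1,\dots,n\}$. This
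is \eqref{eq:part}.
\end{proof}

The main theorem of \cite{EMP} is now proved in all its forms. We add two
comments.

First, the Dynkin computation, which was the starting point in \cite{EMP},
is here a consequence. For $F=1+\sum_{n\ge1}t^n(Ra)^{[n]}$, the image of
\eqref{eq:newton} under $R$ reads
$$
    F^{-1}\,t\partial_tF=\sum_{n\ge1}t^n\mathfrak L_\theta^{(n)}(a).
$$
In the Hopf algebra considered there $F$ is group-like, so the left side
is its image under the Dynkin operator. This is \cite[Prop.~6.1]{EMP}.

Second, the same proof works in a dendriform algebra, the setting of
\cite{EMP2,NT}. Read $R(a)b$ as $a\succ b$ and $aQ(b)$ as $a\prec b$. With
$f$ and $g$ as in the proof of Lemma~\ref{lem:add}, put $z:=x+y$ and
$c:=x+u+x\prec u$, so that \eqref{eq:u} says $c=z+u\succ z$. The axioms
$(f\succ x)\prec u=f\succ(x\prec u)$ and $f\succ(u\succ z)=(f*u)\succ z$
give, in turn,
$$
    g=c+f\succ c=z+g\succ z .
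$$
This is the lemma. Theorem~\ref{thm:words} and the identities
\eqref{eq:left}, \eqref{eq:newton} and \eqref{eq:wcomp} follow from it as
before.


\section{Bogoliubov's recursion in closed form}
\label{sect:Bogo}

Let $\K$ be a field of characteristic zero, $H=\bigoplus_{d\ge0}H_d$ a
connected graded Hopf algebra, and $(V,R)$ a unital Rota--Baxter algebra
of weight $-1$. In renormalization \cite{CK}, $H$ is a Hopf algebra of
Feynman graphs, $V$ is typically an algebra of Laurent series, and $R$
extracts the pole part. The space $A:=\mathrm{Lin}(H,V)$ is an associative
algebra for the convolution product $\star$, with unit $e$. Let $R$ act on
$A$ by composition. Applying \eqref{eq:RB} in $V$ to each term of the
coproduct shows that $A$ is Rota--Baxter of weight $-1$. Its left pre-Lie
product is
$$
    f\tr g=R(f)\star g-g\star R(f)+g\star f .
$$

Let $\gamma\in A$ satisfy $\gamma(1)=1$, as regularized Feynman rules do,
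and put $a:=e-\gamma$. Bogoliubov's recursion for the counterterm
$\gamma_-$ is
\begin{equation}
\label{eq:Bogo}
    \gamma_-=e+R(\gamma_-\star a).
\end{equation}

\begin{thm}
\label{thm:Bogo}
Equation \eqref{eq:Bogo} has the unique solution
$$
    \gamma_-=e+\sum_{k\ge1}\ \sum_{i_1,\dots,i_k\ge1}
    \frac{\mathfrak L_{-1}^{(i_1)}(a)\star\cdots\star
          \mathfrak L_{-1}^{(i_k)}(a)}
         {i_1(i_1+i_2)\cdots(i_1+\cdots+i_k)} ,
$$
and only finitely many terms are nonzero on each $H_d$.
\end{thm}

\begin{proof}
Since $a$ vanishes on $H_0$, equation \eqref{eq:Bogo} determines
$\gamma_-$ on $H_d$ from its values in lower degrees. For the same reason,
an expression built from $n$ copies of $a$ by means of $\star$ and $R$
vanishes on $H_d$ for $d<n$. Hence $e+\sum_{n\ge1}(Ra)^{[n]}$ is a finite
sum on each $H_d$. It solves \eqref{eq:Bogo}, because
$(Ra)^{[1]}=R(a)$ and $(Ra)^{[n+1]}=R\bigl((Ra)^{[n]}\star a\bigr)$. Now
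substitute \eqref{eq:comp}.
\end{proof}

This is \cite[Thm.~9.1]{EMP}, where the subscript of the pre-Lie words is
to be read as the weight $-1$ of the algebra. The renormalized rules are
then given by $\gamma_+=\gamma_-\star\gamma$.


\end{document}
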